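# Monodromy, Springer fibres and degenerate abelian varieties

Claude

*Autonomous unpublished manuscript*

We show that the singular fibres of a minimal fibration in polarized abelian varieties are governed by its monodromy, over a smooth base of any dimension and for an arbitrary discriminant. When the monodromy is unipotent in codimension one, it determines the diffeomorphism types and analytic singularities of the minimal models. It also determines a covering of each fibre, which generalizes the affine Springer fibre. In general, only an explicit datum in codimension one must be added.

## 0. INTRODUCTION

Let $C$ be a rational projective curve with a single singular point, assumed planar. Laumon [La] showed that a covering of the compactified Jacobian of $C$ is homeomorphic to an affine Springer fibre, and he deformed it by deforming $C$. Thus a certain covering of a degenerate abelian variety depends only on a local datum, the germ of the singularity. Ngô's product formula [Ng] extends this to Hitchin fibres. Both proofs glue bundles on a curve. We ask what the local datum is for a general family of abelian varieties, where there is no curve.

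For elliptic surfaces, Kodaira [Kod] found that the monodromy determines the type of the fibre. In higher dimension, Mumford's construction describes unipotent degenerations along a normal crossing divisor ([Mu], [E-G-S]). Kodaira-type classifications are known in codimension one for Lagrangian and related fibrations ([H-O], [Ki 2]). At worse points of the discriminant, where the interesting Springer fibres lie, support theorems recover rational cohomology from the monodromy in favourable cases ([Ng], [dC-K-S]). Brosnan [Br] obtains from the monodromy obstructions to regular flat compactifications. To our knowledge, there was no general statement about the fibres themselves.

We prove one (Theorem 1.3.1). Consider two families of polarized abelian varieties over the complement of a divisor $\Delta$ in a complex manifold $B$. Suppose that they have the same polarized monodromy, unipotent around each component of $\Delta$. Then *their polarized models with canonical singularities and relatively trivial canonical sheaf correspond bijectively, torsors included*. Corresponding models are homeomorphic over $B$, diffeomorphic if they are smooth, and locally biholomorphic over $B$. After weak normalization, their fibres have biholomorphic maximal free abelian coverings. No flatness, reducedness or section is assumed, and $\Delta$ may have any singularities. For non-unipotent monodromy the same holds if the two period maps have the same *polar part* at the smooth points of $\Delta$. Kodaira's fibre $I_0^*$ shows that a condition of this kind is needed.

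It follows that the existence of a polarized regular flat compactification with integral fibres is a property of the monodromy (Corollary 4.1.1). Every degenerate fibre has a "Springer fibre" (Proposition 2.2.2). Laumon's description extends from Jacobians to all principally polarized families with the monodromy of a plane curve singularity (Theorem 4.2.1).

The universal vector extension $V_{\mathbb C}/V$ of an abelian variety does not depend on its Hodge filtration. This principle underlies the deformation theory of Grothendieck and Messing; see [M-M], and [K-K-N] for the logarithmic case. We extend this space across the singular fibres and divide it by the other Hodge filtration. The difficulty is to show that the quotient exists and is projective. The main step is that the real structure extends continuously across the whole discriminant. For this we adapt the argument by which Tate constructed canonical heights.

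We work over $\mathbb C$ throughout, and we do not classify the monodromies that can occur.

## 1. MINIMAL FIBRATIONS

### 1.1. The data

Fix a connected complex manifold $B$ and a reduced divisor $\Delta$, and let $j:B^\circ=B\setminus\Delta\to B$ be the inclusion. Fix a local system $V$ of free abelian groups of rank $2g$ on $B^\circ$, with a nondegenerate alternating form $Q:V\times V\to\mathbb Z$.

A *Hodge filtration* is a holomorphic Lagrangian subbundle $F\subset V\otimes\mathcal O$ with two properties. At each point $V_{\mathbb C}=V_{\mathbb R}\oplus F$, and the complex structure $I$ of $V_{\mathbb R}\cong V_{\mathbb C}/F$ satisfies $Q(v,Iv)>0$ for $v\ne0$. It defines a family of polarized abelian varieties $J_F=V_{\mathbb C}/(V+F)$ over $B^\circ$.

Let $p=p_F:V_{\mathbb C}\to F$ be the $\mathbb R$-linear projection with kernel $V_{\mathbb R}$. Then
$$p(\varphi+\bar\chi)=\varphi-\chi\qquad(\varphi,\chi\in F).$$
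Hence the $\mathbb C$-linear part $\pi$ of $p$ is the projection onto $F$ along $\bar F$. For the Hodge norm we have $\|p(v)\|\le\sqrt2\,\|v\|$.

**DEFINITION 1.1.1.** — *A* minimal fibration of type $F$ *is a proper surjective map $f:M\to B$ with connected fibres, together with an $f$-ample line bundle $L$, such that:*

(1) *$M$ is normal with rational singularities, and $\omega_M\cong\mathcal O_M$ locally over $B$;*

(2) *over $B^\circ$, $f$ is smooth and its fibres are abelian varieties, without chosen origin;*

(3) *the first homology of these fibres, with the form $c_1(L)$ and its Hodge filtration, is identified with $(V,Q,F)$.*

Examples are projective Lagrangian fibrations, abelian fibrations of Calabi–Yau manifolds over a smooth base, and the relative compactified Jacobians of [La], §4.1.

For $b\in B$, let $Z_b$ be the weak normalization of the reduced fibre $(M_b)_{\rm red}$. It is a projective variety, universally homeomorphic to $M_b$. Put $\Gamma_b=H_1(Z_b,\mathbb Z)/\text{torsion}$, and let $\widetilde Z_b\to Z_b$ be the connected covering with group $\Gamma_b$.

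### 1.2. Polar parts

We recall the nilpotent orbit theorem in weight one.

**LEMMA 1.2.1** (Schmid, [Sc]). — *Suppose that $B$ is a polydisc, that $\Delta=\{w=0\}$, and that the monodromy is unipotent. Choose a multivalued flat symplectic basis $(e_i,f_i)$ of $V_{\mathbb R}$ with the $e_i$ single-valued. Then $F$ is spanned by the vectors $f_k-\sum_i\tau_{ik}e_i$, where*
$$\tau=\frac{\log w}{2\pi i}\,N+\tau_0 .$$
*Here $N$ is a real symmetric positive semidefinite matrix depending only on the monodromy and the basis. The matrix $\tau_0$ is symmetric and holomorphic on $B$, and $\operatorname{Im}\tau_0$ is positive definite on $\ker N$.* □

The $e_i$ and the above vectors form a basis of Deligne's canonical extension $\mathcal V^D$, which does not depend on $F$. The squared Hodge norm of a real vector $\sum a_ie_i+\sum c_kf_k$ is
$$(a+\tau c)^*(\operatorname{Im}\tau)^{-1}(a+\tau c).$$
So *single-valued flat sections have locally bounded Hodge norm*, since they satisfy $Nc=0$.

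Return to the general case, near a smooth point of $\Delta=\{z=0\}$. The monodromy becomes unipotent on a covering $z=w^m$. On this covering, take the $\mathcal O$-submodule of $\mathcal V^D$ generated by the single-valued flat sections. Let $\mathcal K\subset j_*(V\otimes\mathcal O)$ be its sheaf of $\mu_m$-invariants. It depends neither on $F$ nor on $m$.

Let $\mathfrak g_F$ be the image of $\mathcal K$ in $j_*((V\otimes\mathcal O)/F)$. This is the sheaf of invariants of $\mathcal V^D$ modulo its Hodge subbundle, that is, the *lower canonical extension* of the Lie algebra of $J_F$. It is locally free. Put
$$F^e=\{\varphi\in j_*F\mid Q(\varphi,\mathcal K)\subset\mathcal O_B\}\cong\mathfrak g_F^\vee .$$

**DEFINITION 1.2.2.** — *The* polar part *of $F$ is the subsheaf $\mathcal V_F=F^e+\mathcal K$ of $j_*(V\otimes\mathcal O)$, defined on $B^1=B\setminus\operatorname{Sing}\Delta$.*

Since $Q(\mathcal K,\mathcal K)\subset\mathcal O_B$, there is an exact sequence of vector bundles
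$$0\to F^e\to\mathcal V_F\to\mathfrak g_F\to0 .$$
If the monodromy around a component of $\Delta$ is unipotent, then $\mathcal V_F=\mathcal V^D$ along it. *In that case the polar part does not depend on $F$.*

**LEMMA 1.2.3.** — *The map $p_F:\mathcal V_F\to F^e$, defined over $B^\circ$, is locally bounded on $B^1$.*

*Proof.* It is the identity on $F^e$. For sections $k,k'$ of $\mathcal K$, the function $|Q(p_F(k),k')|$ is at most a constant times $\|k\|\,\|k'\|$, which is locally bounded. The sections $k'$ generate the dual of $F^e$. □

### 1.3. The theorem

**THEOREM 1.3.1.** — *Let $F$ and $F'$ be Hodge filtrations on $(V,Q)$ with the same polar part. This is automatic if the monodromy around each component of $\Delta$ is unipotent. There is a canonical bijection $(M,L)\mapsto(M',L')$ between isomorphism classes of minimal fibrations of type $F$ and of type $F'$, with the following properties.*

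(i) *There is a homeomorphism $h:M\to M'$ over $B$. It is a diffeomorphism if $M$ is smooth.*

(ii) *For every $x\in M$, the germs $(M,x)$ and $(M',h(x))$ are biholomorphic over $B$. The irreducible components of $M_b$ and $M'_b$ correspond under $h$.*

(iii) *For every $b\in B$, the coverings $\widetilde Z_b$ and $\widetilde Z'_b$ are biholomorphic. If the local monodromy group at $b$ fixes no nonzero vector of $V$, then the projective varieties $Z_b$ and $Z'_b$ are isomorphic.*

(iv) *Near any point of $B$, $M$ has a holomorphic (resp. meromorphic) section if and only if $M'$ has one.*

The proof occupies the rest of this chapter and the next two.

*Example 1.3.2.* The elliptic surfaces $y^2=x^3+az^2x+cz^3$, with $4a^3+27c^2\ne0$, all have monodromy $-1$. The reduced special fibre of the smooth minimal model is a line met by four others. It is simply connected, and the cross-ratio of the four points varies with $(a,c)$. So (iii) fails without the hypothesis on polar parts. Here the polar part records exactly the limit of the period.

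### 1.4. Vertical vector fields, after Kollár and Takegoshi

Let $f_X:X\to B$ be a surjective projective map from a connected manifold of dimension $n$, smooth over $B^\circ$. We use the following results, locally on $B$.

(a) The sheaves $R^if_{X*}\omega_X$ are torsion-free, and $Rf_{X*}\omega_X$ is the direct sum of its shifted cohomology sheaves ([Ko 1]; for analytic spaces, [Mo] and [Sa 1]).

(b) On $B^1$, the sheaf $R^1f_{X*}\mathcal O_X$ is the lower canonical extension of its restriction to $B^\circ$ ([Ko 1] II, Theorem 2.6; [Mo], [Sa 1]).

(c) Let $\omega$ be a Kähler form on $X$. Every local section of $R^1f_{X*}\omega_X$ is the class of $\omega\wedge\sigma$, for a holomorphic $(n-1)$-form $\sigma$ with $\sigma\wedge f_X^*\Omega^1_B=0$ ([Ta], Theorem 5.2).

From now on, fix a minimal fibration $(M,L)$ of type $F$. Let $\mathfrak g$ be the sheaf on $B$ of $\mathcal O_B$-linear derivations of $\mathcal O_M$. Contraction with the Atiyah class of $L$ defines $\theta:\mathfrak g\to R^1f_*\mathcal O_M$.

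**PROPOSITION 1.4.1.** — *The sheaves $R^if_*\mathcal O_M$ are locally free, $\theta$ is an isomorphism, and $\mathfrak g=\mathfrak g_F$ on $B^1$.*

*Proof.* Shrink $B$, choose a generator $\Omega$ of $\omega_M$, and take a projective resolution $X\to M$ that is an isomorphism over $B^\circ$. Since the singularities are rational,
$$Rf_{X*}\mathcal O_X=Rf_*\mathcal O_M\cong Rf_*\omega_M=Rf_{X*}\omega_X .$$
Duality gives $R\mathcal Hom(Rf_*\mathcal O_M,\mathcal O_B)\cong Rf_*\mathcal O_M[g]$. By (a), each $\mathcal Ext^k(R^if_*\mathcal O_M,\mathcal O_B)$ is therefore a summand of a torsion-free sheaf. For $k>0$ it is torsion, hence zero. This proves local freeness.

Over $B^\circ$, $\theta$ is a constant multiple of the isomorphism induced by $Q$. So it is injective. A form $\sigma$ as in (c) equals $\iota_\xi\Omega$ for a vertical vector field $\xi$ on $M_{\rm reg}$, and $\xi$ extends to $M$ by normality. Choose $\omega$ so that its class on the smooth fibres is a multiple of $Q$. Then
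$$\omega\wedge\iota_\xi\Omega=\pm\,\iota_\xi\omega\wedge\Omega$$
represents a fixed nonzero multiple of $\theta(\xi)\Omega$ over $B^\circ$, and hence over $B$ by torsion-freeness. So $\theta$ is surjective. The last assertion follows from (b). □

The fields in $\mathfrak g$ commute, since they do so over $B^\circ$. They are complete, since $f$ is proper. Thus the vector bundle $\mathfrak g$ acts on $M$ over $B$. Group actions on minimal and Lagrangian fibrations are studied more closely in [Ki 1], [Ko 2] and [dC-K-S].

## 2. THE UNIVERSAL VECTOR EXTENSION OF A MINIMAL FIBRATION

### 2.1. Construction

Let $q:E\to M$ be the space of connections on $L$ along $\mathfrak g$. Its local sections are the $\mathcal O_M$-linear maps $\xi\mapsto\nabla_\xi$ from $f^*\mathfrak g$ to differential operators of order $\le1$ on $L$, such that $\nabla_\xi$ has symbol $\xi$. It is a torsor under $f^*\mathfrak g^\vee$, with class $\theta$.

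Let $\mathcal V$ be the sheaf on $B$ of vector fields on $E$ that are vertical over $B$ and invariant under $\mathfrak g^\vee$. There is an exact sequence
$$0\to\mathfrak g^\vee\to\mathcal V\to\mathfrak g\to R^1f_*\mathcal O_M\otimes\mathfrak g^\vee .$$
For $b\in B^\circ$, the class $\theta_b$ is an isomorphism. So, after choosing an origin, $E_b$ is the universal vector extension $V_{b,\mathbb C}/V_b$ of $M_b$. Therefore $\mathcal V|_{B^\circ}=V\otimes\mathcal O$, with $\mathfrak g^\vee$ corresponding to $F$. The last arrow vanishes on $B^\circ$, hence everywhere.

We write $F$ for $\mathfrak g^\vee$ on all of $B$. We have obtained an exact sequence of vector bundles
$$0\to F\to\mathcal V\to\mathfrak g\to0,\qquad v\mapsto\xi_v .$$
The fields in $\mathcal V$ commute. They are complete, being invariant lifts of complete fields to a principal bundle. So $\mathcal V$ acts on $E$ over $B$, and we write $v\cdot e$ for the action.

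The bundle $\mathcal L=q^*L$ has a tautological connection along $\mathcal V$. A local trivialization of $L$ gives a coordinate $\eta\in\mathfrak g^\vee$ on the fibres of $q$, and then $\nabla_v=v+\eta(\xi_v)$.

**LEMMA 2.1.1.** — *The form $Q$ extends to a holomorphic symplectic form on $\mathcal V$, for which $F$ is Lagrangian. Moreover $[\nabla_v,\nabla_w]=-2\pi i\,Q(v,w)$.*

*Proof.* The commutator $R(v,w)=[\nabla_v,\nabla_w]$ is a holomorphic function on $E$. For $\varphi\in\mathfrak g^\vee$ we have $R(\varphi,w)=\varphi(\xi_w)$, a function on $B$. By the Jacobi identity, $\varphi$ kills $R(v,w)$. So $R(v,w)$ comes from $M$, hence from $B$.

The formula for $R(\varphi,w)$ shows that $R$ is nondegenerate and that $F$ is Lagrangian. For $b\in B^\circ$, $R$ is an invariant curvature form on $E_b$. So $\frac i{2\pi}R=c_1(L)=Q$. □

### 2.2. The Springer fibre of a degenerate fibre

Fix $b\in B$ and drop it from the notation $Z,\widetilde Z,\Gamma$. The action of $\mathfrak g_b$ lifts to $Z$, to $\widetilde Z$, and to functorial resolutions $Z_i$ of the components of $Z$.

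The mixed Hodge structure of the projective variety $Z$ gives
$$H^1(Z,\mathbb C)=H^{1,0}\oplus\overline{H^{1,0}}\oplus W_0 .$$
Here $H^{1,0}$ is the first step of the Hodge filtration, and $W_0$ is the kernel of pull-back to the $Z_i$. We also need:

(∗) *The map $H^1(Z,\mathbb C)\to H^1(Z,\mathcal O_Z)$ is surjective, with kernel $H^{1,0}$.*

Indeed, as $Z$ is weakly normal, $\mathcal O_Z$ is the zeroth cohomology sheaf of the Du Bois complex $\underline\Omega^0_Z$ ([Sa 2], §5). So $H^1(Z,\mathcal O_Z)$ injects into $H^1(Z,\underline\Omega^0_Z)=H^1(Z,\mathbb C)/H^{1,0}$, which gives (∗).

Put $\widetilde E=\widetilde Z\times_ME$.

**LEMMA 2.2.1.** — *There are a holomorphic map $y:\widetilde E\to F_b$, a $\mathbb C$-linear projection $\lambda:\mathcal V_b\to F_b$ and a homomorphism $\rho:\Gamma\to F_b$ such that*
$$y(v\cdot e)=y(e)+\lambda(v),\qquad y(\gamma e)=y(e)+\rho(\gamma),$$
*with the following property. For every continuous $F_b$-equivariant map $u:E_b\to F_b$, the limit*
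$$\lim_{t\to+\infty}\frac{u(tv\cdot e)-u(e)}t$$
*exists and is independent of $e$. It is an $\mathbb R$-linear function of $v$ whose $\mathbb C$-linear part is $\lambda$.*

*Proof.* By (∗), the torsor $Z\times_ME$ has a flat structure whose monodromy lies in $(\overline{H^{1,0}}\oplus W_0)\otimes F_b$. This gives an $F_b$-equivariant holomorphic map $y$ with periods $\rho$ in that subspace. The derivative $v(y)$ is invariant under $F_b$ and $\Gamma$. It is thus a holomorphic function on $Z$, so a constant $\lambda(v)$.

On $Z_i$, represent $\rho$ by an antiholomorphic $1$-form $\beta_i$. Its value $\beta_i(v)$ on the real vector field defined by $v$ is constant, and antilinear in $v$. The function $y-\int\beta_i$ is single-valued and $F_b$-equivariant on $Z_i\times_ME$. It therefore differs from $u$ by a bounded function. So the limit equals $\lambda(v)-\beta_i(v)$ at every point above the $i$-th component. Since $Z$ is connected, it does not depend on $i$. □

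The next statement is a product formula, in the spirit of [La] and [Ng].

**PROPOSITION 2.2.2.** — *Let $a=\dim H^{1,0}$. Then $\widetilde Z\cong S\times\mathbb C^a$, where $S$ is a connected complex space whose irreducible components are projective. The space $S$ is determined by $\widetilde Z$.*

We call $S$ the *Springer fibre* of $f$ at $b$.

*Proof.* By (∗), each $\kappa\in H^{1,0}$ is the period homomorphism of a holomorphic function on $\widetilde Z$. These functions give a map $\alpha:\widetilde Z\to(H^{1,0})^\vee$. As above, $\alpha(\xi\cdot x)=\alpha(x)+\ell(\xi)$ with $\ell$ linear on $\mathfrak g_b$.

We claim that $\ell$ is surjective. Let $\kappa\ne0$. It induces a nonzero holomorphic form on some $Z_i$, say of dimension $d$. By Proposition 1.4.1, the image of $\bar\kappa\in(R^1f_*\mathbb C)_b$ in $(R^1f_*\mathcal O_M)_b$ is $\theta(\xi)$ for some $\xi$. Let $\omega$ be a closed semipositive form on $Z_i$ representing $c_1(L)$ and positive on a dense open set. Then $\iota_\xi\omega$ is $\bar\partial$-cohomologous to $c\bar\kappa$, with $c\neq0$. Contracting $\kappa\wedge\omega^d=0$ with $\xi$ gives
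$$\kappa(\xi)\int_{Z_i}\omega^d=dc\int_{Z_i}\kappa\wedge\bar\kappa\wedge\omega^{d-1}\ne0 .$$
This proves the claim. A linear section of $\ell$ now gives $\widetilde Z\cong S\times\mathbb C^a$ with $S=\alpha^{-1}(0)$. In particular $S$ is connected.

Let $\Gamma_i\subset\Gamma$ be the image of $H_1(Z_i,\mathbb Z)$. An element of $\Gamma_i\otimes\mathbb R$ is killed by $W_0$, so it is zero if it is killed by $H^{1,0}$. Hence $\Gamma_i$ embeds discretely in $(H^{1,0})^\vee$, and $\alpha$ is proper on the $\Gamma_i$-covering of $Z_i$. It follows that the components of $S$ are compact. They are finite over $Z$, hence projective.

Finally, the sets $S\times\{t\}$ are exactly the common level sets of all holomorphic functions on $\widetilde Z$. □

**LEMMA 2.2.3.** — *The rank of $\Gamma$ is at most the rank of the invariants in $V$ of the local monodromy group at $b$.*

*Proof.* A class in $H^1(Z,\mathbb Q)$ extends to $f^{-1}(U)$ for a small ball $U$ around $b$. It restricts to an invariant class on a smooth fibre.

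Suppose this restriction is zero. Then on $f^{-1}(U\setminus\Delta)$ the class comes from a homomorphism $\pi_1(U\setminus\Delta)\to\mathbb Q$. A power of each meridian lifts to a small loop around a divisor of $M$, so this homomorphism is zero. As $M$ is normal, $\pi_1(f^{-1}(U\setminus\Delta))$ surjects onto $\pi_1(f^{-1}(U))$. The class is therefore zero. □

### 2.3. Extension of the real structure

Choose a $C^\infty$ and $F$-equivariant map $u:E\to F$ over $B$, by a partition of unity. Then $(q,u)$ is a homeomorphism $E\cong M\times_BF$. Let $|\cdot|$ be a Hermitian metric on $\mathcal V$ over all of $B$. It is not to be confused with the Hodge norm.

**PROPOSITION 2.3.1.** — *The projection $p$ extends to a continuous $\mathbb R$-linear projection $\mathcal V\to F$ over $B$. Over each compact subset of $B$ there is a constant $C$ such that, for all $e$ and all $v$,*
$$|u(v\cdot e)-u(e)-p(v)|\le C.\tag{2.3.2}$$

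*Proof.* The question is local. We take $B$ to be a small polydisc and trivialize $F$ holomorphically. The form $\alpha=\bar\partial u$ descends to a smooth $F$-valued $(0,1)$-form on $M$.

For $b\in B^\circ$, choose $e_0\in E_b$ and put $u_b(v\cdot e_0)=p(v)$. This is well defined because $p(V_b)=0$. The difference $w_b=u-u_b$ is a function on $M_b$, and
$$\alpha|_{M_b}=\alpha_b+\bar\partial w_b$$
with $\alpha_b$ translation invariant. Over $B^\circ$, (2.3.2) says that the oscillation of $w_b$, that is, the diameter of its image, is bounded.

By relative GAGA, $M$ has a generic fibre over the field of germs of meromorphic functions at the centre of $B$. The fields in $\mathfrak g$ trivialize its tangent bundle, so it is a torsor under an abelian variety. Choose a closed point of it, with geometric points $x_1,\dots,x_d$. After shrinking $B$, the formula
$$\phi(x)=x+\sum_i(x-x_i)$$
defines a meromorphic self-map of $M$ over $B$. On a general fibre, $\phi$ is a surjective affine map with linear part $d+1$.

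Let $G$ be a resolution of the graph of $\phi$, with projections $r_1,r_2:G\to M$, such that $r_1$ is an isomorphism on general fibres. Since $M$ has rational singularities, $R^1(fr_1)_*\mathcal O_G=R^1f_*\mathcal O_M$, which is torsion-free. The class of $r_2^*\alpha-(d+1)r_1^*\alpha$ vanishes on general fibres, so it vanishes. Therefore
$$r_2^*\alpha-(d+1)r_1^*\alpha=\bar\partial k$$
for a smooth function $k$ on all of $G$.

On a general fibre, $w_b\circ\phi-(d+1)w_b-k$ is then holomorphic, hence constant. Since $\phi$ is surjective, we get
$$(d+1)\operatorname{osc}w_b\le\operatorname{osc}w_b+\operatorname{osc}(k|_{G_b}).$$
The last term is locally bounded on $B$, because $G\to B$ is proper. This proves (2.3.2) for general $b$, and by continuity for all $b\in B^\circ$.

Now consider the continuous functions $p_t(e,v)=(u(tv\cdot e)-u(e))/t$ on $E\times_B\mathcal V$. They descend to $M\times_B\mathcal V$. On a dense subset they satisfy $|p_t-p|\le C/t$. So they converge uniformly over compact subsets of $B$, to a continuous extension of $p$ satisfying (2.3.2). By Lemma 2.2.1 this extension is constant along the fibres of $f$. As $f$ is proper, it descends to a continuous map on $\mathcal V$. □

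The $\mathbb C$-linear part $\pi$ of $p$ is now a continuous projection $\mathcal V\to F$ over $B$. Its kernel is Lagrangian, by continuity. At $b$ it is the map $\lambda$ of Lemma 2.2.1.

**COROLLARY 2.3.3.** — *On $B^1$ we have $\mathcal V=\mathcal V_F$ inside $j_*(V\otimes\mathcal O)$.*

*Proof.* By Proposition 1.4.1 and Lemma 2.1.1, both are extensions of $\mathfrak g_F$ by $F^e$. Let $v$ and $v'$ be sections of the two extensions with the same image in $\mathfrak g_F$. Off $\Delta$, the difference $v-v'=p(v)-p(v')$ is a holomorphic section of $F^e$. It is locally bounded by Proposition 2.3.1 and Lemma 1.2.3. So it extends holomorphically. □

## 3. CHANGING THE HODGE FILTRATION

In this chapter $F'$ is a second Hodge filtration, with $\mathcal V_{F'}=\mathcal V_F$.

### 3.1. Transversality

**PROPOSITION 3.1.1.** — *The bundle $F'$ extends to a Lagrangian subbundle of $\mathcal V$ on all of $B$. The maps $p:F'\to F$ and $\pi:F'\to F$ are bijective at every point.*

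*Proof.* On $B^1$, $F'$ extends to a subbundle of $\mathcal V_{F'}=\mathcal V$. The projection $p'=p_{F'}$ is locally bounded there, by Lemma 1.2.3. Over $B^\circ$ we have $p'\circ p=\mathrm{id}$ on $F'$. By continuity, $p|_{F'}$ is injective on all of $B^1$.

Now let $B$ be a small polydisc around a point $0\in\operatorname{Sing}\Delta$, and let $\sigma$ generate $\det F$. The ratios of the Plücker coordinates of $F'$ extend meromorphically to $B$, by Levi's theorem. Clearing denominators in the factorial ring $\mathcal O_{B,0}$ gives a holomorphic section $\sigma'$ of $\Lambda^g\mathcal V$ that generates $\det F'$ on $B^1$. Its values are decomposable, possibly zero.

Define two continuous functions $\psi$ and $D$ on $B$. The first is given by
$$\Lambda^g\pi(\sigma')=\psi\,\sigma .$$
For the second, write $\sigma'(b)=v_1\wedge\dots\wedge v_g$. Then $D(b)$ is the volume of the parallelepiped spanned by the $p(v_k)$ and the $p(iv_k)$, for the volume form on $F_b$ defined by $\sigma$. This is a continuous function of the decomposable vector $\sigma'(b)$ and of $b$, and it vanishes where $\sigma'$ does. We know that $D>0$ on $B^1$.

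At a point of $B^\circ$, let $\tau,\tau'$ be the period matrices of $F,F'$ in a common real symplectic basis. Let $s,s'$ be the exterior products of the corresponding bases of $F,F'$. Write $\sigma=cs$ and $\sigma'=c's'$, and put $\chi=c'/c$. Linear algebra gives
$$\psi=\chi\,\frac{\det(\tau'-\bar\tau)}{\det(\tau-\bar\tau)},\qquad D=|\chi|^2\,\frac{\det\operatorname{Im}\tau'}{\det\operatorname{Im}\tau}.\tag{3.1.2}$$
For the second formula, note that the map $\operatorname{Im}:F\to V_{\mathbb R}$ has determinant $\pm\det\operatorname{Im}\tau$, and that $\operatorname{Im}\circ\,p=\operatorname{Im}$. Moreover
$$|\det(\tau'-\bar\tau)|\ge\det(\operatorname{Im}\tau+\operatorname{Im}\tau')\ge2^g(\det\operatorname{Im}\tau\cdot\det\operatorname{Im}\tau')^{1/2}.$$
Hence $|\psi|^2\ge D$ on $B^\circ$, and so on $B$. Thus $\psi$ does not vanish on $B^1$. Since $B^1$ is simply connected, *$\psi$ has winding number zero along every loop in $B^\circ$.*

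Choose a holomorphic disc through $0$ that meets $\Delta$ only there. Ramify it so that its monodromy is unipotent. Apply Lemma 1.2.1 to $F$ and $F'$ on this disc, with the same basis and therefore the same matrix $N$. Then $\chi$ is single-valued, holomorphic and nowhere zero on the punctured disc.

The ratio $\det\operatorname{Im}\tau'/\det\operatorname{Im}\tau$ tends to a positive limit, namely the ratio of the determinants of $\operatorname{Im}\tau'_0(0)$ and $\operatorname{Im}\tau_0(0)$ on $\ker N$. Since $D$ is continuous, $\chi$ is bounded. So $\chi$ is holomorphic at the centre.

The matrices $(\tau'-\bar\tau)/i$ and $(\tau-\bar\tau)/i$ are single-valued. They lie in the convex set of symmetric matrices with positive definite real part, so their determinants have winding number zero. By (3.1.2), so does $\chi$. Hence $\chi(0)\ne0$, and $D(0)>0$.

It follows that $\sigma'(0)\ne0$, so $F'$ extends as a subbundle. It is Lagrangian by continuity. The inequalities $|\psi(0)|^2\ge D(0)>0$ give the two bijections. □

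### 3.2. The quotient

Let the vector bundle $F'$ act on $E$. Suppose that $v_n\in F'$, and that $e_n$ and $v_n\cdot e_n$ converge. Then $p(v_n)$ is bounded by (2.3.2), so $v_n$ is bounded by Proposition 3.1.1. The action is therefore proper. It is free, since a vector space has no nontrivial compact subgroup.

Hence
$$M'=E/F'$$
is a complex space over $B$, and $q':E\to M'$ is a principal $F'$-bundle [Ho]. Taking $v\in F'$ with $p(v)=-u(e)$ shows that every orbit meets $\{|u|\le C\}$. So $f':M'\to B$ is proper.

By Lemma 2.1.1, $\nabla$ is flat along $F'$. It lifts the action of $F'$ to $\mathcal L$, which therefore descends to a line bundle $L'$ on $M'$. For $b\in B^\circ$, the fibre $M'_b$ is a torsor under $V_{b,\mathbb C}/(V_b+F'_b)$, and $c_1(L')=Q$ on it.

**LEMMA 3.2.1.** — *For $e\in E$, the germs $(M,q(e))$ and $(M',q'(e))$ are isomorphic over $B$. Moreover $\omega_{M'}$ is trivial locally over $B$.*

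*Proof.* Both $F_b$ and $F'_b$ act freely, so both inject into the Zariski tangent space of $E$ at $e$. Choose a holomorphic germ $(E,e)\to(\mathbb C^g,0)$ whose differential is bijective on each of them. Its zero fibre is a local slice for both actions. This proves the first assertion.

Local generators of $\omega_M$ and $\det F^\vee$ give a generator of $\omega_E$. It is $\mathcal V$-invariant, because it is so over $B^\circ$. Its contraction with a generator of $\det F'$ descends to a generator of $\omega_{M'}$. □

**LEMMA 3.2.2.** — *There is a subset $\Sigma\subset E$ that is the image of a $C^\infty$ section of $q$ and of a $C^\infty$ section of $q'$.*

*Proof.* Trivialize $\mathcal V$ over a relatively compact open subset of $B$. Let $\vartheta$ be a smooth compactly supported function of integral $1$ on $\mathbb C^{2g}$. Put $\vartheta_R(v)=R^{-4g}\vartheta(v/R)$ and
$$u_R(e)=\int u(v\cdot e)\,\vartheta_R(v)\,dv .$$
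This map is $C^\infty$ and $F$-equivariant. It satisfies
$$u_R(w\cdot e)-u_R(e)-p(w)=\int\big(u(v\cdot e)-u(e)-p(v)\big)\big(\vartheta_R(v-w)-\vartheta_R(v)\big)\,dv .$$
By (2.3.2), the right side is $O(|w|/R)$, uniformly in $e$. So for $R$ large, the map $u^*=u_R$ satisfies
$$|u^*(w\cdot e)-u^*(e)-p(w)|\le\tfrac12|p(w)|\qquad(w\in F').$$
This condition is convex in $u^*$. A partition of unity on $B$ therefore gives a global $C^\infty$ and $F$-equivariant map $u^*$ satisfying it.

By the contraction principle and the inverse function theorem, $w\mapsto u^*(w\cdot e)$ is a diffeomorphism $F'_b\to F_b$. So $\Sigma=\{u^*=0\}$ meets each orbit of $F$ or $F'$ exactly once, and transversally. □

### 3.3. Projectivity

Call a line bundle $H$ on an irreducible reduced compact space $W$ of dimension $d$ *big* if, for some $k>0$,
$$h^0(W,H^{km})\ge\binom{m+d}{d}\qquad\text{for all }m\ge0.$$
Equivalently, the sections of some power of $H$ define a generically finite meromorphic map.

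**LEMMA 3.3.1.** — *Let a connected complex Lie group $G$ act holomorphically on a reduced compact complex space. A line bundle $H$ that is big on every $G$-stable irreducible closed analytic subset is ample.*

*Proof.* Let $Y$ be an irreducible closed analytic subset of dimension $d>0$. Let $W$ be the smallest stable closed analytic subset containing $Y$. It is irreducible, because $G$ is connected. For some $k$, the sections of $H^k|_W$ define a map with discrete fibres outside a proper analytic subset $W'\subset W$.

By minimality of $W$, the set of $\gamma\in G$ with $\gamma Y\subset W'$ is a proper analytic subset of $G$. For all other $\gamma$,
$$h^0(Y,\gamma^*H^{km})\ge\binom{m+d}d .$$
By upper semicontinuity the same holds for $\gamma=1$.

Thus on every such $Y$, some power of $H$ has a nonzero section that vanishes somewhere. This is Grauert's criterion for ampleness ([Gr], §3). □

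**PROPOSITION 3.3.2.** — *The line bundle $L'$ is $f'$-ample.*

*Proof.* Ampleness is an open condition, and it can be tested on the reduced fibres.

By Proposition 3.1.1, $F'$ is the graph of a continuous $\mathbb C$-linear bundle map $\nu:F\to\ker\pi$. For $t\in\mathbb C$, let $F_t$ be the graph of $t\nu$. It is Lagrangian, since $F$, $\ker\pi$ and $F'$ are.

Over $B^\circ$, the positivity of $F'$ says that $\nu:F\to\bar F$ has Hodge norm $<1$. So the real endomorphism $p\nu$ of $F$ has spectral radius $<1$ on $B^\circ$, and hence $\le1$ on $B$. For $0\le t<1$, the map $1+t\,p\nu$ is therefore invertible, which means that $p:F_t\to F$ is bijective. For $t=1$ this is Proposition 3.1.1.

Fix $b$. There is a connected open neighbourhood $U\subset\mathbb C$ of $[0,1]$ on which $p:F_{t,b}\to F_b$ is bijective. The subspace $F_{t,b}$ depends holomorphically on $t$.

Let $W$ be an irreducible closed analytic subset of $M'_b$, of dimension $d$, stable under $\mathcal V_b$. Let $Y\subset E_b$ be its reduced preimage. As in 3.2, the quotients $W_t=Y/F_{t,b}$ form a proper family over $U$, and $\mathcal L$ descends to it. The family is flat, because $Y\times U$ is a principal bundle over it.

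At $t=0$ we get a subvariety of $M_b$ with the ample bundle $L$. So there is a $k$ such that, for $t$ near $0$ and all $m$,
$$h^0(W_t,L_t^{km})\ge\binom{m+d}d .$$
For each $m$, this inequality defines a closed analytic subset of $U$. It therefore holds on all of $U$. At $t=1$ it says that $L'$ is big on $W$. Lemma 3.3.1 concludes. □

### 3.4. Proof of Theorem 1.3.1

By 3.2 and 3.3, $(M',L')$ is a minimal fibration of type $F'$. Its construction involved no choice.

We show that the construction is reversible. Both $\mathcal V/F'$ and the sheaf $\mathfrak g'$ of vertical fields of $M'$ are locally free, and both equal $\mathfrak g_{F'}$ on $B^1$. So they are equal.

A point $e\in E$ defines a connection on $L'$ along $\mathfrak g'$ at $q'(e)$, by $s\mapsto(\nabla_vq'^*s)(e)$. By Lemma 2.1.1, translating $e$ by $\varphi'\in F'$ adds $-2\pi i\,Q(\varphi',\cdot)$ to this connection. Since $Q$ identifies $F'$ with $\mathfrak g'^\vee$, this identifies $E$ with the space of connections of $(M',L')$. The identification respects $\mathcal V$, $\mathcal L$ and $\nabla$. Dividing by $F$ returns $(M,L)$. So the correspondence is bijective.

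(i) and (ii). Let $h$ be the composite $M\cong\Sigma\cong M'$ given by Lemma 3.2.2. The points $x$ and $h(x)$ have a common preimage in $E$, so Lemma 3.2.1 applies. The components of $M_b$ and of $M'_b$ both correspond to those of $E_b$.

(iii). The maps $q$ and $q'$ are affine bundles. So $\widetilde E$ is the maximal free abelian covering of the weak normalization of $(E_b)_{\rm red}$, and
$$\widetilde Z_b=\widetilde E/F_b,\qquad\widetilde Z'_b=\widetilde E/F'_b .$$
The map $y$ of Lemma 2.2.1 satisfies $y(v\cdot e)=y(e)+\pi(v)$, and $\pi$ is bijective on both $F_b$ and $F'_b$. Hence $y^{-1}(0)$ projects isomorphically onto both quotients. If $V$ has no local invariants, then $\Gamma_b=0$ by Lemma 2.2.3. The isomorphism $Z_b\cong Z'_b$ is then algebraic, by GAGA.

(iv). A meromorphic section over a small ball $U$ is a map $\widetilde U\to M$ over $B$, for some smooth modification $\widetilde U\to U$. For a holomorphic section, take $\widetilde U=U$. Since $H^1(\widetilde U,\mathcal O)=0$, the map lifts to $E$. Composing with $q'$ gives a section of $M'$. The converse is symmetric. □

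*Remark 3.4.1.* By Proposition 2.2.2, $f$ and $f'$ have isomorphic Springer fibres at every point. The proof also says how the fibres themselves differ. The two actions of $\gamma\in\Gamma_b$ on $y^{-1}(0)$ differ by the translation $-\nu(\rho(\gamma))$. So $Z'_b$ is obtained from $\widetilde Z_b$ by twisting the deck transformations by a homomorphism $\Gamma_b\to\mathfrak g_b$.

*Remark 3.4.2.* There are many filtrations $F'$. By Proposition 2.3.1, near any point of $B$, every Lagrangian subbundle of $\mathcal V$ close enough to $F$ is complementary to $\ker p$. On $B^\circ$ it is then a Hodge filtration, since the signature cannot change. In the unipotent case, Proposition 3.1.1 says conversely that every Hodge filtration is a Lagrangian subbundle complementary to $\ker p$. So, once a minimal fibration exists, the families with its local monodromy depend on $g(g+1)/2$ holomorphic functions on $B$.

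## 4. APPLICATIONS

In this chapter the monodromy around each component of $\Delta$ is unipotent.

### 4.1. Regular compactifications

Let $(M,L)$ be as in Definition 1.1.1, without condition (1). Call it *regular* if $M$ is smooth and $f$ is flat with integral fibres. Then every vertical prime divisor is pulled back from $B$. So a local generator of $f_*\omega_M$ vanishes nowhere, and (1) holds automatically. A regular fibration has local sections, so it locally compactifies $J_F$.

Brosnan [Br] found necessary conditions on the monodromy for such a compactification to exist. Parts (ii) and (iv) of the theorem show that, in the polarized setting, every obstruction lies in the monodromy.

**COROLLARY 4.1.1.** — *Whether $J_F$ has a regular compactification near $b$, polarized by a multiple of $Q$, depends only on the germ of $(B,\Delta,V,Q)$ at $b$. The same holds for the existence of a smooth, or of a flat, minimal fibration with a meromorphic section.* □

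For principal polarizations, two given fibrations can be compared directly.

**COROLLARY 4.1.2.** — *Let $f_1,f_2$ be regular fibrations whose line bundles induce principal polarizations. Suppose that the germs of $(B,\Delta,V,Q)$ at points $b_1,b_2$ are isomorphic. Then, over this isomorphism, $f_1$ and $f_2$ are diffeomorphic and locally biholomorphic, and $\widetilde Z_{b_1}\cong\widetilde Z_{b_2}$.*

*Proof.* The bijection of Theorem 1.3.1 preserves regularity. So it suffices to show that two regular principally polarized fibrations $(M_1,L_1)$ and $(M_2,L_2)$ of the same type are isomorphic locally over $B$.

Choose local sections as origins. The scheme of isomorphisms between the two polarized generic fibres is finite, so the given isomorphism over $B^\circ$ is meromorphic. Since the polarization is principal, we may compose it with a translation so that it carries $L_1$ to $L_2$ on the generic fibre.

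Both spaces are smooth with trivial canonical bundle, so this bimeromorphic map is an isomorphism in codimension one. Vertical divisors come from $B$, so $L_1$ and $L_2$ correspond after shrinking $B$. Both spaces are therefore the relative $\operatorname{Proj}$ of the same algebra $\bigoplus_m f_{i*}L_i^m$. □

For example, the flow of a holomorphic vector field tangent to $\Delta$ preserves $(V,Q)$. So the singularities and the Springer fibre of such a fibration are constant along its trajectories.

### 4.2. Return to affine Springer fibres

Let $\gamma$ be a regular semisimple, topologically nilpotent matrix over $\mathbb C[[\varpi]]$. Let $X^0_\gamma$ be a connected component of its affine Springer fibre. The ring $\mathbb C[[\varpi]][\gamma]$ is the completed local ring of a plane curve germ. Write $r$ for its number of branches and $\delta$ for its $\delta$-invariant.

Let $(B,0)$ be the base of a miniversal deformation of this germ, with discriminant $\Delta$. Let $\Lambda$ be the local system of first homology groups of the Milnor fibres, with its intersection form. It has rank $2\delta-r+1$.

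Say that a unimodular $(V,Q)$ on $B^\circ$ *has the monodromy of* $\gamma$ if two conditions hold. First, $\Lambda$ embeds isometrically in $V$ as a local system, with torsion-free quotient. Second, each meridian acts on $V$ by the Picard–Lefschetz transvection of its vanishing cycle, as it does in a family of curves.

**THEOREM 4.2.1.** — *Let $J$ be any holomorphic family of principally polarized abelian varieties of dimension $g$ over $B^\circ$, having the monodromy of $\gamma$. Then $g\ge\delta$, and near $0$ the family has a regular principally polarized compactification, unique up to isomorphism. Its special fibre satisfies*
$$\widetilde Z_0\cong(X^0_\gamma)^{\rm wn}\times\mathbb C^{g-\delta},$$
*where* wn *denotes weak normalization. If $r=1$ and $g=\delta$, the special fibre and $X^0_\gamma$ have isomorphic weak normalizations.*

*Proof.* Let $C$ be a rational projective curve whose only singularity is the given one ([La], Proposition 2.1.1). Its deformation space is smooth over $B$ ([La], Theorem 3.1.3). A section gives a family of curves over $B$. Let $\overline P\to B$ be its compactified Jacobian.

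The map $\overline P\to B$ is flat with integral fibres [A-I-K]. Its total space is smooth ([F-G-S], Corollary B.3; [La], Theorem 4.1.5). The theta bundle is relatively ample [So]. So $\overline P$ is a regular principally polarized fibration. Its local system $V_0$ has rank $2\delta$, and it has the monodromy of $\gamma$, because the complement of the Milnor fibre in a nearby curve is connected.

We identify the Springer fibre of $\overline P$. By [La], Theorem 1.2.3 and Proposition 2.2.1, $(X^0_\gamma)^{\rm wn}$ is a connected covering of $\overline P_0^{\,\rm wn}$ with group $\mathbb Z^{r-1}$. The invariants of $V_0$ form the lattice $\Lambda^\perp$, which has rank $r-1$. By Lemma 2.2.3, this covering is the maximal free abelian one.

Next we compare the local system $V$ of $J$ with $V_0$, at a base point. Write $\Lambda=U\oplus R$, with $U$ unimodular and $R$ the radical, of rank $r-1$. Then $V=U\oplus U^\perp$, and $R$ is a primitive isotropic sublattice of $U^\perp$. Completing a basis of $R$ to a symplectic basis gives an orthogonal decomposition
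$$V=U\oplus(R\oplus R^\vee)\oplus V_1 ,$$
with $V_1$ unimodular. For $V_0$ the last summand is zero, by comparison of ranks. So $g\ge\delta$, and there is an isometry $V\cong V_0\oplus V_1$ that is the identity on $\Lambda$. It commutes with the Picard–Lefschetz transvections. It is therefore an isomorphism of local systems, with $V_1$ constant.

Let $A$ be a principally polarized abelian variety of dimension $g-\delta$. Apply Theorem 1.3.1 to $M=\overline P\times A$, taking for $F'$ the Hodge filtration of $J$. This gives the compactification and the description of $\widetilde Z_0$. Uniqueness was shown in the proof of Corollary 4.1.2. □

By Remark 3.4.2, when $g\ge4$ a general family with the monodromy of $\gamma$ does not consist of Jacobians. Its special fibre is nevertheless built from the same affine Springer fibre.

## 5. BIBLIOGRAPHY

[A-I-K] A. ALTMAN, A. IARROBINO, S. KLEIMAN – Irreducibility of the compactified Jacobian, in *Real and complex singularities, Oslo 1976*, Sijthoff & Noordhoff, (1977), 1–12.

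[Br] P. BROSNAN – Perverse obstructions to flat regular compactifications, *Math. Z.* **290**, (2018), 103–110.

[dC-K-S] M. A. DE CATALDO, Y.-J. KIM, C. SCHNELL – Meromorphic group actions and the support theorem for Lagrangian fibrations, arXiv:2607.12312, (2026).

[E-G-S] P. ENGEL, O. DE GAAY FORTMAN, S. SCHREIEDER – Combinatorics and Hodge theory of degenerations of abelian varieties: a survey of the Mumford construction, arXiv:2507.15695, (2025).

[F-G-S] B. FANTECHI, L. GÖTTSCHE, D. VAN STRATEN – Euler number of the compactified Jacobian and multiplicity of rational curves, *J. Algebraic Geom.* **8**, (1999), 115–133.

[Gr] H. GRAUERT – Über Modifikationen und exzeptionelle analytische Mengen, *Math. Ann.* **146**, (1962), 331–368.

[Ho] H. HOLMANN – Komplexe Räume mit komplexen Transformationsgruppen, *Math. Ann.* **150**, (1963), 327–360.

[H-O] J.-M. HWANG, K. OGUISO – Characteristic foliation on the discriminant hypersurface of a holomorphic Lagrangian fibration, *Amer. J. Math.* **131**, (2009), 981–1007.

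[K-K-N] T. KAJIWARA, K. KATO, C. NAKAYAMA – Logarithmic abelian varieties, Part VII: Moduli, arXiv:2009.08178, (2020).

[Ki 1] Y.-J. KIM – The Néron model of a higher-dimensional Lagrangian fibration, arXiv:2410.21193, (2024).

[Ki 2] Y.-J. KIM – Kodaira-type classification of singular fibers of some minimal abelian fibrations, arXiv:2603.02347, (2026).

[Kod] K. KODAIRA – On compact analytic surfaces II, *Ann. of Math.* **77**, (1963), 563–626.

[Ko 1] J. KOLLÁR – Higher direct images of dualizing sheaves I, II, *Ann. of Math.* **123**, (1986), 11–42, and **124**, (1986), 171–202.

[Ko 2] J. KOLLÁR – Néron models, minimal models, and birational group actions, arXiv:2502.13800, (2025).

[La] G. LAUMON – Fibres de Springer et jacobiennes compactifiées, arXiv:math/0204109, (2002).

[M-M] B. MAZUR, W. MESSING – *Universal extensions and one dimensional crystalline cohomology*, Lecture Notes in Math. **370**, Springer, (1974).

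[Mo] A. MORIWAKI – Torsion freeness of higher direct images of canonical bundles, *Math. Ann.* **276**, (1987), 385–398.

[Mu] D. MUMFORD – An analytic construction of degenerating abelian varieties over complete rings, *Compositio Math.* **24**, (1972), 239–272.

[Ng] B. C. NGÔ – Le lemme fondamental pour les algèbres de Lie, *Publ. Math. IHÉS* **111**, (2010), 1–169.

[Sa 1] M. SAITO – On Kollár's conjecture, *Proc. Sympos. Pure Math.* **52**, Part 2, (1991), 509–517.

[Sa 2] M. SAITO – Mixed Hodge complexes on algebraic varieties, *Math. Ann.* **316**, (2000), 283–331.

[Sc] W. SCHMID – Variation of Hodge structure: the singularities of the period mapping, *Invent. Math.* **22**, (1973), 211–319.

[So] A. SOUCARIS – The ampleness of the theta divisor on the compactified Jacobian of a proper and integral curve, *Compositio Math.* **93**, (1994), 231–242.

[Ta] K. TAKEGOSHI – Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper Kähler morphisms, *Math. Ann.* **303**, (1995), 389–416.
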